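\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pn}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fs}{\mathfrak f_{\mathrm{sep}}}
\newcommand{\fb}{\bar{\mathfrak f}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Rs}{R_{\mathrm{sh}}}
\newcommand{\Fu}{F^{\mathrm{un}}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\BB}{\mathcal B}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bN}{\mathbf N}
\newcommand{\bS}{\mathbf S}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\gss}{\bar\gamma_{\mathrm{ss}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
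\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\stab}{stab}

\begin{document}

\begin{abstract}
A theorem of Spice lifts the Jordan decomposition from the reductive
quotient at a point of a Bruhat--Tits building to the stabiliser of
that point, for connected reductive groups over certain discretely
valued fields with perfect residue field.  We extend it to all affine
group schemes of finite type over all Henselian local rings, and to all
affine models of algebraic groups over Henselian valued fields.  The
decomposition to be lifted must be rational and the ring Henselian, and
both conditions are necessary.  We also classify the lifts, show that
they can be chosen functorially over every complete local ring, and
determine the residue fields for which completeness is not needed.
\end{abstract}

\title[Topological Jordan decompositions]
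{Topological Jordan decompositions over Henselian rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20G25, 14L15.  Secondary 13J15, 20E42.}
\maketitle

\addtocounter{section}{-1}

\section{Introduction}

In \cite[p.~226]{Kaz}, Kazhdan writes an invertible matrix over the
ring of integers of a local field as a product of two commuting
matrices that lift the semisimple and unipotent parts of its reduction.
Hales carries this topological Jordan decomposition over to unramified
groups in \cite[\S 3]{Hal}, and Ballmann, Weissauer, and Weselmann give
a version for disconnected groups in \cite[\S 3]{BWW}.  In these cases
the residue field is finite, and both factors are limits of powers of
the given element.

In \cite{Spi}, Spice treats infinite residue fields, for which such
limits are no longer available.  He works with a connected reductive
group over a discretely valued field $F$ that is algebraic over a
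complete field with perfect residue field.  His main result (Theorem
2.38 of \emph{loc.\ cit.})\ says that an element fixing a point $x$ of
the building has a topological Jordan decomposition, which lifts the
Jordan decomposition in the reductive quotient at $x$.  The proof rests
on the structure of parahoric subgroups and on a fixed-point theorem
modelled on that of Prasad and Yu \cite{PY}.  Decompositions modulo a
normal subgroup are obtained when $F$ is algebraic over a locally
compact field (see \cite[Proposition 2.41]{Spi}).

Several variants have appeared since.  Hakim extends Spice's theorem,
for $p$-adic groups, to points of the reduced building (see
\cite[Proposition 3.1.2]{Hak}).  Bezrukavnikov and Varshavsky
\cite[Appendix B]{BV} treat split groups over fields of Laurent series,
using definitions in terms of eigenvalues that we adapt below.  There
are related results of He \cite{He} and, for Lie algebras, of Chi
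\cite{Chi}.  Closest to our point of view is Cotner's ``fake Jordan
decomposition'' \cite[\S 4]{Cot}.  He constructs it, in the course of
his work on reductive group schemes, over Henselian discrete valuation
rings with algebraically closed residue field, starting from a lemma on
matrices over Henselian local rings (Lemma 4.3 of \emph{loc.\ cit.}).

In this paper, we determine exactly when the Jordan decomposition in a
special fibre can be lifted, and in how many ways.  Let $\cG$ be an
affine group scheme of finite type, possibly not flat, over a Henselian
local ring $R$, possibly not Noetherian.  Denote by $\ff$ the residue
field and by $p$ its characteristic.  We show that $\gamma \in \cG(R)$
has a topological Jordan decomposition if and only if its reduction has
a Jordan decomposition in $\cG(\ff)$, and we describe all such
decompositions (Theorem \ref{thm:ring}).  This property characterises
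the Henselian rings among local rings (Proposition
\ref{prop:henselian}).

The decomposition is usually not unique until one fixes a substitute
for the Teichm\"uller character.  We prove that the functorial choices
of decomposition correspond to the Galois-equivariant multiplicative
liftings of $\fs^\times$ (Proposition \ref{prop:rules}).  Such liftings
exist for every complete local ring, even when $\ff$ is imperfect
(Theorem \ref{thm:complete}).  They exist for \emph{all} Henselian
local rings with residue field $\ff$ if and only if
$\fs^\times \otimes \Z_{(p)}$ is a free $\Z_{(p)}$-module (Theorem
\ref{thm:residue-fields}).  This holds, for example, for finitely
generated fields.  It fails for every perfect field of positive
characteristic that is not algebraic over $\Fp$.

Our main result, Theorem \ref{thm:main}, is the resulting statement for
an arbitrary affine algebraic group over a Henselian valued field of
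any rank and with any residue field.  It says that the decomposition is
compatible with every affine model at once, and with the action on a
building whenever there is one.  Corollary \ref{cor:parahoric} and
Remark \ref{rem:spice} recover Spice's theorem from it.  We also extend
his fixed-point theorem (Corollary \ref{cor:fixed}), and remove local
compactness from his result on decompositions modulo a normal subgroup
(Proposition \ref{prop:mod-N}).

The method goes back to the classical construction of the Jordan
decomposition from right translations (see \cite[\S 4.4]{Bor}).
Hensel's lemma grades the coordinate ring of $\cG$ by the eigenvalues
of the reduction of $\gamma$.  The grading defines a closed subgroup of
$\cG$ of multiplicative type, which takes over the r\^ole played, for
finite residue fields, by the prime-to-$p$ part of the closure of the
group generated by $\gamma$.

\section{Group schemes over local rings}
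\label{sec:rings}

\subsection{Basic definitions and notation}

Let
\begin{itemize}
\item $R$ be a Henselian local ring, with maximal ideal $\mm$,
\item $\ff = R/\mm$, of characteristic $p \ge 0$,
\item $\fb$ an algebraic closure of $\ff$, and $\fs$ the separable
closure of $\ff$ in $\fb$,
\item $\Rs$ the strict Henselisation of $R$, with residue field $\fs$,
\item $\Gamma = \Aut(\fb/\ff) = \Aut(\Rs/R)$,
\item $\cG$ an affine $R$-group scheme, and
\item $A = R[\cG] \otimes_R \Rs$, with comultiplication $\Delta$ and
counit $\varepsilon$.
\end{itemize}
If $p = 0$, then $\Z_{(p)} = \Q$, every positive integer is prime to
$p$, and no group has $p$-torsion.  We write $g \mapsto \bar g$ for
reduction, and $\rho_g$ for right translation of functions, so that
$(\rho_g f)(h) = f(hg)$.

Semisimplicity and unipotence over a field are always tested over its
algebraic closure.  The \emph{eigenvalues} of an element $g$ of an
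affine algebraic group are those of $\rho_g$ on the coordinate ring.
They form the group generated by the eigenvalues of $g$ in any faithful
representation.  For $\gamma \in \cG(R)$, we denote by
$\gss \in \cG(\fb)$ the semisimple part of $\bar\gamma$.

For a discrete $\Gamma$-module $M$, let $D(M) = \Spec \Rs[M]^\Gamma$ be
the $R$-group of multiplicative type with character group $M$.  Thus
\[
D(M)(R) = \Hom_\Gamma(M, \Rs^\times)
\quad\text{and}\quad
D(M)(\ff) = \Hom_\Gamma(M, \fs^\times).
\]
It is smooth if $M$ is finitely generated and has no $p$-torsion.
Every $R$-group of multiplicative type and of finite type has the form
$D(M)$ \cite[Expos\'e X, 4.6]{SGA3}.  Recall also that every
$\ff$-point of a smooth $R$-scheme lifts to an $R$-point
\cite[18.5.17]{EGA}.

The following definition makes sense over any local ring.

\begin{dn}
\label{defn:ring}
Suppose that $\cG$ is of finite type.  An element $s \in \cG(R)$ is
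\emph{absolutely semisimple} if it lies in a closed subgroup $\cD$ of
$\cG$ of multiplicative type such that no non-trivial character of
$\cD_{\fb}$ is trivial at $\bar s$.  An element $u \in \cG(R)$ is
\emph{topologically unipotent} if $\bar u$ is unipotent.  A
\emph{topological Jordan decomposition} of $\gamma \in \cG(R)$ is a
factorisation $\gamma = su = us$ with $s$ absolutely semisimple and $u$
topologically unipotent.
\end{dn}

Since $\bar s$ is semisimple, any such decomposition reduces to the
Jordan decomposition of $\bar\gamma$.

\begin{dn}
A \emph{lifting} of a $\Gamma$-stable subgroup $M$ of $\fs^\times$ is a
$\Gamma$-equivariant homomorphism $\tau : M \to \Rs^\times$ such that
$\tau(\lambda)$ reduces to $\lambda$ for all $\lambda \in M$.  We
regard it as a point of $D(M)(R)$.
\end{dn}

\begin{lm}
\label{lem:extend}
Suppose that $M \subseteq M'$ are $\Gamma$-stable subgroups of
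$\fs^\times$ such that
\begin{itemize}
\item $M'/M$ has no $p$-torsion, and
\item $M'/M$ is finitely generated or torsion.
\end{itemize}
Then every lifting $\tau$ of $M$ extends to a lifting of $M'$, uniquely
in the torsion case.  In particular, every finitely generated,
$\Gamma$-stable subgroup of $\fs^\times$ has a lifting.
\end{lm}

\begin{proof}
If $M'/M$ is finitely generated, then the fibre of $D(M') \to D(M)$
over $\tau$ is a torsor under $D(M'/M)$, hence is smooth.  The
inclusion $M' \to \fs^\times$ is an $\ff$-point of this fibre, and any
lift of it is an extension of $\tau$.

If $M'/M$ is torsion, then uniqueness holds because $1 + \mm\Rs$ has no
prime-to-$p$ torsion.  The extensions of $\tau$ to the $\Gamma$-stable
subgroups of $M'$ that contain $M$ with finite index are therefore
compatible, and $M'$ is the directed union of these subgroups.
\end{proof}

\subsection{The group of multiplicative type attached to an element}

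\begin{dn}
A monic polynomial in $\Rs[T]$ is \emph{admissible} if its constant
term is a unit.  It has \emph{type} $\lambda \in \fb^\times$ if its
image in $\fb[T]$ is a power of $T - \lambda$.  An $\Rs[T]$-module $V$
is \emph{locally finite} if each of its elements is killed by an
admissible polynomial.  We then write $V_\lambda$ for the submodule of
elements killed by a polynomial of type $\lambda$.
\end{dn}

\begin{lm}
\label{lem:grading}
Let $V$ and $W$ be locally finite $\Rs[T]$-modules.
\begin{enumerate}
\item We have $V = \bigoplus_\lambda V_\lambda$, and the components
$v_\lambda$ of $v \in V$ lie in $\Rs[T]v$.
\item Every $\Rs[T]$-linear map $V \to W$ carries $V_\lambda$ into
$W_\lambda$.
\item If $T$ acts diagonally on $V \otimes_{\Rs} W$, then
$V_\lambda \otimes W_\mu \subseteq (V \otimes W)_{\lambda\mu}$.
\end{enumerate}
\end{lm}

\begin{proof}
An irreducible polynomial over $\fs$ has only one root in $\fb$.  Thus
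Hensel's lemma factors an admissible polynomial into polynomials of
distinct types.  Two polynomials of distinct types have unit resultant,
so generate the unit ideal.  Now (1) follows from the Chinese remainder
theorem, and (2) is clear.  It suffices to prove (3) for
$V = \Rs[T]/(P)$ and $W = \Rs[T]/(Q)$, with $P$ and $Q$ of types
$\lambda$ and $\mu$.  Then $V \otimes W$ is free of finite rank, and
the characteristic polynomial of $T$ on it has type $\lambda\mu$.  The
Cayley--Hamilton theorem concludes the proof.
\end{proof}

We call $\gamma \in \cG(R)$ \emph{locally finite} if $A$ is locally
finite when $T$ acts as $\rho_\gamma$.  In this case we write
$A_\lambda(\gamma)$, or just $A_\lambda$, for the summands.

\begin{lm}
\label{lem:loc-fin}
If $\cG$ is of finite type, then every $\gamma \in \cG(R)$ is locally
finite.
\end{lm}

\begin{proof}
Let $x_1, \dots, x_r$ generate $A$, and write each $\Delta x_i$ as a
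finite sum $\sum c_{i\alpha\beta}\,x^\alpha \otimes x^\beta$.  Let $R_0$
be the subring of $\Rs$ generated by the $c_{i\alpha\beta}$ and the
$x_i(\gamma^{\pm1})$.  It is Noetherian.  By induction,
$x_i(\gamma^n) \in R_0$ for all $i$ and all $n \in \Z$.  Therefore the
functions
\[
\rho_\gamma^n x_i
= \sum c_{i\alpha\beta}\,x^\beta(\gamma^n)\,x^\alpha
\qquad (1 \le i \le r,\ n \in \Z)
\]
lie in the $R_0$-span of finitely many monomials.  Thus their
$R_0$-span is finitely generated, and hence so is their $\Rs$-span $V$.
The modules $\Rs + V + V^2 + \dots + V^m$ are finitely generated, are
stable under $\rho_\gamma^{\pm1}$, and exhaust $A$.  On each of them,
both $\rho_\gamma$ and $\rho_\gamma^{-1}$ are integral over $\Rs$.  So
$\rho_\gamma$ is killed there by a monic polynomial $P$, and by a
polynomial $Q$ with constant term $1$.  For large $N$, the polynomial
$T^N P + Q$ is admissible.
\end{proof}

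\begin{pn}
\label{prop:iota}
Suppose that
\begin{itemize}
\item $\gamma \in \cG(R)$ is locally finite, and
\item $M$ is a $\Gamma$-stable subgroup of $\fb^\times$ containing
every $\lambda$ with $A_\lambda \ne 0$.
\end{itemize}
Then there is a unique homomorphism $\iota_\gamma : D(M) \to \cG$ whose
weight spaces on $A$, for right translation, are the $A_\lambda$.  It
has the following properties.
\begin{enumerate}
\item It sends the inclusion $M \to \fb^\times$, regarded as a point of
$D(M)(\fb)$, to $\gss$.
\item It is centralised by every point of $\cG$, with values in any
$R$-algebra, that commutes with $\gamma$.
\item If $\phi : \cG \to \cG'$ is a homomorphism of affine group
schemes, and $\phi(\gamma)$ and $M$ also satisfy the hypotheses, then
$\phi \circ \iota_\gamma = \iota_{\phi(\gamma)}$.
\end{enumerate}
\end{pn}

Enlarging $M$ to $M'$ just composes $\iota_\gamma$ with
$D(M') \to D(M)$, so we leave $M$ out of the notation.

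\begin{proof}
By Lemma \ref{lem:grading}, $A = \bigoplus A_\lambda$ is an algebra
grading.  It defines an action $*$ of $D(M)$ on the scheme $\cG$ over
$\Rs$.  Let $R'$ be an $\Rs$-algebra, and $g \in \cG(R')$.  Left
translation by $g$ on $A \otimes_{\Rs} R'$ commutes with $\rho_\gamma$,
so it preserves each $A_\lambda \otimes R'$.  Thus $d * g = g(d * 1)$
for all $d \in D(M)(R')$.  It follows that
$\iota_\gamma(d) := d * 1$ defines a homomorphism over $\Rs$, and that
$*$ is right translation through it.  Any homomorphism with these
weight spaces has comorphism
\begin{equation}
\tag{$*$}
A \to \Rs[M], \qquad
f \mapsto \sum_\lambda \varepsilon(f_\lambda)[\lambda].
\end{equation}
This gives uniqueness.  Since $\sigma(A_\lambda) = A_{\sigma\lambda}$
for $\sigma \in \Gamma$, the map ($*$) is equivariant, so
$\iota_\gamma$ descends to $R$.

The point in (1) acts on $A_\lambda \otimes \fb$ as the scalar
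$\lambda$, and $\rho_{\bar\gamma} - \lambda$ is locally nilpotent
there.  So it acts as the semisimple part of $\rho_{\bar\gamma}$, which
is $\rho_{\gss}$.  For (2) and (3), note that pulling back functions
along conjugation by a point commuting with $\gamma$, or along $\phi$,
respects the counits and the actions of $T$.  By Lemma
\ref{lem:grading}(2), it is compatible with ($*$).
\end{proof}

\begin{pn}
\label{prop:closed}
Suppose that $\cG$ is of finite type and $\gamma \in \cG(R)$.  Let
$\Lambda(\gamma) \subseteq \fb^\times$ be the group of eigenvalues of
$\bar\gamma$.  Then $A_\lambda = 0$ for
$\lambda \notin \Lambda(\gamma)$, and $\varepsilon(A_\lambda) = \Rs$
for $\lambda \in \Lambda(\gamma)$.  Consequently,
$\iota_\gamma : D(\Lambda(\gamma)) \to \cG$ is a closed immersion.
\end{pn}

We denote its image by $\cD_\gamma$.

\begin{proof}
Put $I_\lambda = \varepsilon(A_\lambda)$, an ideal of $\Rs$.  Choose
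finitely many homogeneous generators of $A$.  The monomials in them of
degree $\lambda$ span $A_\lambda$, and, by Dickson's lemma, each is a
multiple of one of finitely many such monomials.  So $I_\lambda$ is
finitely generated.

Since $\Delta \circ \rho_\gamma = (1 \otimes \rho_\gamma) \circ \Delta$,
we have $\Delta(A_\lambda) \subseteq A \otimes A_\lambda$.  Applying
$1 \otimes \varepsilon$ gives $A_\lambda \subseteq I_\lambda A$, hence
$A_\lambda = I_\lambda A_\lambda$, hence $I_\lambda = I_\lambda^2$.  By
Nakayama's lemma, $I_\lambda$ is $0$ or $\Rs$.  In the first case,
$A_\lambda = 0$.  In the second, $A_\lambda \otimes \fb \ne 0$.  Since
$A_\lambda \otimes \fb$ is the generalised $\lambda$-eigenspace of
$\rho_{\bar\gamma}$, the second case occurs exactly when
$\lambda \in \Lambda(\gamma)$.  Thus ($*$) is surjective for
$M = \Lambda(\gamma)$.
\end{proof}

\begin{rk}
\label{rem:powers}
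For $n \ge 1$, the Cayley--Hamilton theorem gives
$A_\lambda(\gamma) \subseteq A_{\lambda^n}(\gamma^n)$.  Therefore
$\cD_{\gamma^n}$ is the subgroup of $\cD_\gamma$ on which the
$n$-torsion elements of $\Lambda(\gamma)$ are trivial.  In particular,
$\cD_{\gamma^p} = \cD_\gamma$ if $p > 0$.
\end{rk}

\subsection{Existence and uniqueness}

For the rest of \S\ref{sec:rings}, suppose that $\cG$ is of finite
type.

\begin{lm}
\label{lem:abs-ss}
An element $s \in \cG(R)$ is absolutely semisimple if and only if
$s = \iota(\tau)$ for a lifting $\tau$ of some $\Gamma$-stable subgroup
$M \subseteq \fs^\times$ and a homomorphism $\iota : D(M) \to \cG$.  In
this case, $\Lambda(s) \subseteq M$ and $\iota = \iota_s$.
\end{lm}

\begin{proof}
If $\cD = D(M)$ is as in Definition \ref{defn:ring}, then $s$ is an
equivariant homomorphism $M \to \Rs^\times$ whose reduction is
injective.  Use the reduction to identify $M$ with a subgroup of
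$\fs^\times$.  Then $s$ is a lifting of $M$.

Conversely, if $s = \iota(\tau)$, then $\rho_s$ acts on the
$\lambda$-weight space of $\iota$ as the scalar $\tau(\lambda)$.  So
this weight space is $A_\lambda(s)$, which gives the last assertion.
Thus $s \in \cD_s(R)$, and each character $\lambda \in \Lambda(s)$ of
$\cD_s$ takes the value $\lambda$ at $\bar s$.
\end{proof}

\begin{thm}
\label{thm:ring}
The following statements about $\gamma \in \cG(R)$ are equivalent.
\begin{enumerate}
\item $\gamma$ has a topological Jordan decomposition.
\item $\gss \in \cG(\ff)$.
\item $\Lambda(\gamma) \subseteq \fs^\times$.
\end{enumerate}
When they hold, the map
$\tau \mapsto (\iota_\gamma(\tau), \iota_\gamma(\tau)^{-1}\gamma)$ is a
bijection from the set of liftings of $\Lambda(\gamma)$ onto the set of
topological Jordan decompositions of $\gamma$.
\end{thm}

\begin{proof}
We have already noted that (1) implies (2).  If (2) holds, then, by
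Propositions \ref{prop:iota}(1) and \ref{prop:closed}, the inclusion
$\Lambda(\gamma) \to \fb^\times$ is an $\ff$-point of
$D(\Lambda(\gamma))$.  This is (3).

Suppose that (3) holds.  By Lemma \ref{lem:extend}, $\Lambda(\gamma)$
has a lifting.  For any lifting $\tau$, the element
$s = \iota_\gamma(\tau)$ is absolutely semisimple, by Lemma
\ref{lem:abs-ss}.  By Proposition \ref{prop:iota}, it commutes with
$\gamma$ and reduces to $\gss$, so $s^{-1}\gamma$ is topologically
unipotent.  This proves (1), and shows that our map is well defined.
It is injective by Proposition \ref{prop:closed}.

Finally, let $\gamma = su$ be any topological Jordan decomposition.  By
Lemma \ref{lem:abs-ss}, $s = \iota_s(\tau)$ for a lifting $\tau$ of
$\Lambda(s)$.  The operator $\rho_u$ preserves $A_\lambda(s)$, and
$\rho_\gamma = \tau(\lambda)\rho_u$ there.  Since $\Lambda(u) = \{1\}$,
Proposition \ref{prop:closed} shows that each $f \in A_\lambda(s)$ is
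killed by $P(\rho_u)$ for some $P$ of type $1$.  The polynomial
$\tau(\lambda)^{\deg P}P(\tau(\lambda)^{-1}T)$ has type $\lambda$, so
$f \in A_\lambda(\gamma)$.  Thus $s$ and $\gamma$ define the same
grading of $A$.  That is, $\Lambda(s) = \Lambda(\gamma)$ and
$\iota_s = \iota_\gamma$, so $s = \iota_\gamma(\tau)$.
\end{proof}

\begin{rk}
The conditions of the theorem always hold if $\ff$ is perfect.  The
decompositions of $\gamma$, when there are any, form a torsor under the
kernel of $\cD_\gamma(R) \to \cD_\gamma(\ff)$.  By Proposition
\ref{prop:iota}(2), for each of them the scheme-theoretic centraliser
of $\gamma$ is the intersection of those of $s$ and $u$.  If
$\Lambda(\gamma)$ is finite, as happens whenever $\ff$ is algebraic
over a finite field, then there is exactly one decomposition, and $s$
has finite order prime to $p$.
\end{rk}

We now show that the standing hypothesis on $R$ cannot be weakened.

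\begin{pn}
\label{prop:henselian}
Let $R$ be any local ring.  If \textup{(2)} implies \textup{(1)} in
Theorem \ref{thm:ring} for all smooth affine $R$-group schemes, then
$R$ is Henselian.
\end{pn}

\begin{proof}
Let $S = R[T]/(P)$, with $P$ monic.  By \cite[Tag 04GG]{Stacks}, it
suffices to lift each idempotent $e$ of $S/\mm S$ to an idempotent of
$S$.  If $p \ne 2$, then put $n = 2$ and $b = -1 \in \GL_2(\ff)$.  If
$p = 2$, then put $n = 3$, and let $b$ be the companion matrix of
$T^2 + T + 1$.  In both cases $\sum_{i = 0}^{n - 1} b^i = 0$.

Let $\cG$ be the Weil restriction of $\GL_2$ from $S$ to $R$, and
$\gamma \in \cG(R) = \GL_2(S)$ a lift of $e + (1 - e)b$.  Then
$\bar\gamma^n = 1$, so $\gss = \bar\gamma$.  Let $\gamma = su$ be a
topological Jordan decomposition, and $\cD$ as in Definition
\ref{defn:ring}.  Since $\bar s = \bar\gamma$, the character group of
$\cD_{\fb}$ is killed by $n$.  As $\Spec R$ is connected, $\cD$ is
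killed by $n$, so $s^n = 1$.  Therefore
$\frac1n\sum_{i = 0}^{n - 1} s^i$ is an idempotent matrix over $S$ that
lifts the scalar matrix $e$.  Its determinant is an idempotent lifting
$e$.
\end{proof}

\subsection{Functoriality}

\begin{dn}
A \emph{Jordan rule} over $R$ is a choice of a topological Jordan
decomposition for every pair $(\cG, \gamma)$ satisfying the conditions
of Theorem \ref{thm:ring}, such that every homomorphism $\phi$ carries
the chosen decomposition of $\gamma$ to that of $\phi(\gamma)$.
\end{dn}

\begin{pn}
\label{prop:rules}
For each lifting $\tau$ of $\fs^\times$, the formula
$s = \iota_\gamma(\tau)$ defines a Jordan rule over $R$.  Every Jordan
rule arises in this way from a unique $\tau$.
\end{pn}

\begin{proof}
The first statement follows from Proposition \ref{prop:iota}(3).  Given
a rule, write $\tau_\gamma$ for the lifting of $\Lambda(\gamma)$ that
corresponds to the chosen decomposition of $\gamma$.  For two pairs
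$(\cG, \gamma)$ and $(\cG', \gamma')$, apply functoriality to the
projections of $\cG \times \cG'$.  We find that
$\tau_{(\gamma, \gamma')}$ extends both $\tau_\gamma$ and
$\tau_{\gamma'}$.  So the $\tau_\gamma$ are the restrictions of a unique
lifting of the directed union of the $\Lambda(\gamma)$.  This union is
$\fs^\times$, as one sees by taking for $\cG$ the Weil restrictions of
$\GL_1$ from finite \'etale local $R$-algebras.
\end{proof}

The proof shows that a functorial choice on tori alone already yields a
lifting of $\fs^\times$.

\subsection{Liftings of $\fs^\times$}

For complete discrete valuation rings with perfect residue field, a
lifting of $\fs^\times$ is obtained in \cite[\S 2.3]{Spi} from
Teichm\"uller representatives or from a coefficient field.  Neither is
available in mixed characteristic when $\ff$ is imperfect.  It is known
that $R^\times \to \ff^\times$ splits for every complete local ring
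(see \cite{Tar}).  We need a splitting that is compatible with all
unramified extensions and their automorphisms.

\begin{thm}
\label{thm:complete}
If $R = \varprojlim R/\mm^n$, then $\fs^\times$ has a lifting.  Hence
there is a Jordan rule over $R$.
\end{thm}

\begin{proof}
We construct compatible equivariant homomorphisms $\tau_n$ from
$\fs^\times$ to $(\Rs/\mm^n\Rs)^\times$, starting with the identity map
$\tau_1$.  Given $\tau_n$, pull back along it the surjection
$(\Rs/\mm^{n + 1}\Rs)^\times \to (\Rs/\mm^n\Rs)^\times$.  This gives an
extension of discrete $\Gamma$-modules
\[
0 \to W \to E \to \fs^\times \to 1,
\qquad W = (\mm^n/\mm^{n + 1}) \otimes_\ff \fs,
\]
and any equivariant splitting of it provides $\tau_{n + 1}$.

Since $\fs^\times$ has no $p$-torsion, we have
$\operatorname{Tor}_1^\Z(\fs^\times, \fs) = 0$.  So
$W \otimes_\Z \fs \to E \otimes_\Z \fs$ is injective.  For the diagonal
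actions of $\Gamma$, it is a map of $\fs$-vector spaces with discrete
semilinear $\Gamma$-action.  By Galois descent it comes from an
injection of $\ff$-vector spaces, so it has an equivariant retraction
$r$.  The composite
\[
E \xrightarrow{\ e \mapsto e \otimes 1\ } E \otimes_\Z \fs
\xrightarrow{\ r\ } W \otimes_\Z \fs
\xrightarrow{\ w \otimes a \mapsto aw\ } W
\]
is equivariant and is the identity on $W$.  Thus the extension splits.

Let $\ff'/\ff$ be a finite subextension of $\fs/\ff$, and
$R' \subseteq \Rs$ the corresponding finite \'etale $R$-algebra.  For
$\lambda \in \ff'^\times$, equivariance gives
$\tau_n(\lambda) \in R'/\mm^nR'$.  Since $R'$ is free of finite rank
over $R$, it is complete.  So we may put
$\tau(\lambda) = \lim \tau_n(\lambda) \in R'$.
\end{proof}

To treat rings that are not complete, we need a lemma on multiplicative
groups of fields.  Local freeness statements like the one in the first
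paragraph of its proof may be found in \cite[\S 4]{BZ}.

\begin{lm}
\label{lem:free}
Suppose that $p > 0$.  Let $C$ be an algebraic closure of $\Fp$, let
$X$ be any set of indeterminates, and let $K_X$ be a separable closure
of $C(X)$.  Then
$M_X := K_X^\times/C^\times = K_X^\times \otimes \Z_{(p)}$ is a free
$\Z_{(p)}$-module.
\end{lm}

\begin{proof}
Suppose first that $X$ is finite.  If $L/C(X)$ is a finite subextension
of $K_X/C(X)$, then $L^\times/C^\times$ embeds in the group of divisors
on a normal projective model of $L$, so is free Abelian.  Its
$\Z_{(p)}$-span in $M_X$ is therefore free.  The span is also
saturated, because an element of $K_X$ whose $p$th power lies in $L$
itself lies in $L$.  Thus every submodule of $M_X$ of finite rank is
finitely generated.  Being countable, $M_X$ is the union of an
increasing sequence of finitely generated, saturated submodules.  Each
is a direct summand of the next, so $M_X$ is free.

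In general, choose a total order on $X$.  Realise $K_X$ inside the
field of Hahn series over $C$ with exponents in the lexicographically
ordered group $\bigoplus_X \Q$, which is algebraically closed
\cite{Mac}.  This makes $X \mapsto M_X$ functorial for increasing
injections.  The module $M_X$ is the union of the $M_S$ for finite
$S \subseteq X$.  Moreover, $M_S \cap M_{S'} = M_{S \cap S'}$.  Indeed,
an element of $K_S \cap K_{S'}$ is algebraic over $C(S \cap S')$, and
its minimal polynomial stays irreducible over $C(S)$, so is separable.

Write these modules additively, and order $Y = X \times \{0, 1\}$
lexicographically.  For finite $I \subseteq X$, let
$\sigma_I : M_X \to M_Y$ be induced by the map that sends $x$ to
$(x, 1)$ if $x \in I$ and to $(x, 0)$ otherwise.  For finite
$S \subseteq X$, put
\[
\partial_S = \sum_{I \subseteq S} (-1)^{|I|}\sigma_I.
\]
If $f \in M_{S'}$, then $\sigma_I f$ depends only on $I \cap S'$, so
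$\partial_S f = 0$ unless $S \subseteq S'$.  For $n \ge -1$, let
$M^{(n)}$ be the common kernel of the $\partial_S$ with $|S| > n$.  Then
$M^{(-1)} = 0$, and $M_X$ is the increasing union of the $M^{(n)}$.

We claim that $\partial_S f \in M_{S \times \{0, 1\}}$ whenever
$f \in M^{(n)}$ and $|S| = n$.  For a finite set $J \subseteq X$
disjoint from $S$, put
$g_J = \sum_{I \subseteq S} (-1)^{|I|}\sigma_{I \cup J}f$.  If $J$ is
non-empty, then
\[
\sum_{J' \subseteq J} (-1)^{|J'|}g_{J'} = \partial_{S \cup J}f = 0.
\]
By induction, $g_J = g_\emptyset = \partial_S f$ for all $J$.  Choose
$J$ such that $f \in M_{S \cup J}$, and put
$Y_i = (S \times \{0, 1\}) \cup (J \times \{i\})$.  Then
$g_\emptyset \in M_{Y_0}$ and $g_J \in M_{Y_1}$, which proves the
claim.

Thus the maps $\partial_S$ embed $M^{(n)}/M^{(n - 1)}$ in the free
module $\bigoplus_{|S| = n} M_{S \times \{0, 1\}}$.  Since $\Z_{(p)}$ is
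a principal ideal domain, these quotients are free.  Hence so is $M_X$.
\end{proof}

\begin{thm}
\label{thm:residue-fields}
The following statements about a field $\ff$ of characteristic
$p \ge 0$ are equivalent.
\begin{enumerate}
\item There is a Jordan rule over every Henselian local ring with
residue field $\ff$.
\item There is a Jordan rule over every Henselian discrete valuation
ring with residue field $\ff$.
\item The $\Z_{(p)}$-module $\fs^\times \otimes \Z_{(p)}$ is free.
\end{enumerate}
\end{thm}

\begin{proof}
We use Proposition \ref{prop:rules} throughout.  Clearly (1) implies
(2).

Suppose that (2) holds.  Since (3) is trivial for $p = 0$, assume that
$p > 0$.  There is a subset $X$ of $\ff[[t]]$, algebraically
independent over $\Fp$, that contains $t$ and a lift of each element of
$\ff$.  To see this, index $\ff$ by the ordinals less than its
cardinal, and choose the lifts one at a time.  At each stage, fewer
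than $\max(|\ff|, \aleph_1)$ elements are algebraic over the field
generated by $t$ and the earlier choices, whereas each coset of
$t\ff[[t]]$ has at least that many elements.  Let $R$ be the
Henselisation of the discrete valuation ring $\Fp(X) \cap \ff[[t]]$.
Its residue field is $\ff$, and $\Rs$ embeds in a separable closure
$K_X$ of $\Fp(X)$.  A lifting of $\fs^\times$ therefore embeds
$\fs^\times \otimes \Z_{(p)}$ in $M_X$, and (3) follows from Lemma
\ref{lem:free}.

Suppose that (3) holds, and let $R$ be a Henselian local ring with
residue field $\ff$.  We use a d\'evissage like Kaplansky's \cite{Kap}.
The module $N = \fs^\times \otimes \Z_{(p)}$ is the quotient of
$\fs^\times$ by its roots of unity.  Fix a basis $B$ of $N$.  Consider
the pairs $(B', \tau)$, where $B' \subseteq B$ spans a $\Gamma$-stable
submodule $N'$, and $\tau$ is a lifting of the preimage of $N'$ in
$\fs^\times$.  By Lemma \ref{lem:extend}, there is such a pair with
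$B'$ empty.  By Zorn's lemma, there is a maximal one.

Assume that $B' \ne B$ for a maximal pair.  Since the orbits of
$\Gamma$ in $N$ are finite, we can enlarge $B'$ by a non-empty, at most
countable subset of $B \smallsetminus B'$ so that the new span $N''$ is
again stable.  The free module $N''/N'$ is the union of a chain
$0 = N_0 \subseteq N_1 \subseteq \cdots$ of stable, saturated, finitely
generated submodules.  Let $M_i$ be the preimage of $N_i$ in
$\fs^\times$.  A finite, stable set of module generators of
$N_{i + 1}/N_i$ generates a subgroup $M_i'/M_i$ of $M_{i + 1}/M_i$.  This
subgroup is finitely generated and torsion-free, and $M_{i + 1}/M_i'$ is
a prime-to-$p$ torsion group.  Two applications of Lemma
\ref{lem:extend} extend any lifting from $M_i$ to $M_{i + 1}$.  So
$\tau$ extends to $\bigcup M_i$, contradicting maximality.  Thus
$B' = B$, and (1) holds.
\end{proof}

\begin{rk}
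By Lemma \ref{lem:free}, condition (3) holds for every field that is
separably generated over its prime field, and so for every finitely
generated field.  If $\ff$ is perfect of characteristic $p > 0$, then
$\fs^\times \otimes \Z_{(p)}$ is $p$-divisible.  In that case (3) holds
only when $\ff$ is algebraic over $\Fp$.
\end{rk}

\begin{rk}
In Theorem \ref{thm:complete}, one cannot replace $\mm$-adic
completeness by completeness for a non-discrete valuation.  Let
$p > 0$, and choose positive real numbers $\epsilon_n$, linearly
independent over $\Q$, with $p^n\epsilon_n \to 0$.  In
$\Fp(x_0, x_1, \dots)$, put $y_n = x_n - x_{n + 1}^p$.  Give
$\Fp(x_0, \dots, x_n) = \Fp(x_n)(y_0, \dots, y_{n - 1})$ the valuation
that is trivial on $\Fp(x_n)$ and satisfies $\ord(y_i) = \epsilon_i$.
These valuations are compatible.  Let $R$ be the valuation ring of the
completed union, whose value group is $\bigoplus \Z\epsilon_n$.

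If $\tau$ were a lifting of $\fs^\times$, then the elements
$w_n = x_n - \tau(\bar x_n)$ of $\mm$ would satisfy
$w_n = w_{n + 1}^p + y_n$.  Since $\epsilon_n$ is not divisible by $p$
in the value group, we would have
$\ord(w_n) = \min(p\ord(w_{n + 1}), \epsilon_n)$.  Thus
$0 < \ord(w_0) \le p^n\epsilon_n$ for all $n$, which is impossible.
\end{rk}

\section{Algebraic groups over valued fields}

\subsection{Basic definitions and notation}

Let
\begin{itemize}
\item $F$ be a field with a non-trivial Henselian valuation $\ord$, of
any rank,
\item $R$ its valuation ring, to which we apply the notation of
\S\ref{sec:rings},
\item $\bar F$ an algebraic closure of $F$, with valuation ring
$\bar R$, maximal ideal $\bar\mm$, and residue field $\fb$,
\item $\Fu = \Rs \otimes_R F$ the inertia field of $F$, and
\item $\bG$ an affine $F$-group scheme of finite type, with
$G = \bG(F)$.
\end{itemize}
For $\gamma \in G$, write $X(\gamma) \subseteq \bar F^\times$ for its
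group of eigenvalues.

\begin{dn}
\label{defn:field}
An element $\gamma \in G$ is
\begin{itemize}
\item \emph{bounded} if $X(\gamma) \subseteq \bar R^\times$, in which
case $\Lambda(\gamma)$ denotes the image of $X(\gamma)$ in
$\fb^\times$;
\item \emph{topologically unipotent} if
$X(\gamma) \subseteq 1 + \bar\mm$; and
\item \emph{absolutely semisimple} if it is semisimple and bounded, and
$X(\gamma) \to \Lambda(\gamma)$ is injective.
\end{itemize}
A \emph{topological Jordan decomposition} of $\gamma$ is a
factorisation $\gamma = su = us$ in $G$, with $s$ absolutely semisimple
and $u$ topologically unipotent.
\end{dn}

For a homomorphism $\phi$ of affine algebraic $F$-groups, we have
$X(\phi(\gamma)) \subseteq X(\gamma)$.  So all homomorphisms preserve
these notions.  Similarly, they are preserved by taking powers.

\subsection{Models}

A \emph{model} of $\bG$ is an affine $R$-group scheme $\cG$ with
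generic fibre $\bG$.  We assume neither that it is flat nor that it is
of finite type.  Note that $\cG(R)$ is a subgroup of $G$.

\begin{lm}
\label{lem:compare}
\mbox{}
\begin{enumerate}
\item Finitely many commuting, bounded elements of $G$ lie in $\cG(R)$
for some model $\cG$ of finite type.
\item If $\cG$ is a model of finite type, then every $\gamma \in \cG(R)$
is bounded.  The two meanings of $\Lambda(\gamma)$ agree, and so do
Definitions \ref{defn:ring} and \ref{defn:field} of absolute
semisimplicity and topological unipotence for $\gamma$.
\end{enumerate}
\end{lm}

\begin{proof}
Embed $\bG$ in $\GL_n$.  The characteristic polynomials of the elements
in (1) are admissible, so the translates of $R^n$ under the group that
they generate span a finitely generated $R$-module $L$.  Since $R$ is a
valuation ring, $L$ is free.  The schematic closure of $\bG$ in
$\GL(L)$ is flat, hence is a subgroup scheme, and is the required
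model.

For (2), Lemma \ref{lem:loc-fin} gives
$\bar F[\bG] = \bigoplus A_\lambda \otimes_{\Rs} \bar F$.  The
eigenvalues of $\rho_\gamma$ on the $\lambda$-summand are roots of
polynomials of type $\lambda$, so are units that reduce to $\lambda$.
By Proposition \ref{prop:closed}, this summand is non-zero exactly when
$\lambda$ is an eigenvalue of $\bar\gamma$.  This proves all but the
assertion about absolute semisimplicity.

If $\gamma$ is absolutely semisimple in $\cG(R)$, then
$\gamma = \iota_\gamma(\tau)$ for a lifting $\tau$, by Lemma
\ref{lem:abs-ss}.  So it is semisimple, with
$X(\gamma) = \tau(\Lambda(\gamma))$.  Conversely, suppose that $\gamma$
is absolutely semisimple in $G$.  Since it is semisimple, its
eigenvalues are separable over $F$.  The bijection
$X(\gamma) \to \Lambda(\gamma)$ is Galois-equivariant, so the inertia
group fixes $X(\gamma)$ pointwise.  That is,
$X(\gamma) \subseteq \Rs^\times$.  Hence
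$\Lambda(\gamma) \subseteq \fs^\times$, and the inverse bijection is a
lifting $\tau$.  Both $\gamma$ and $\iota_\gamma(\tau)$ act on
$A_\lambda \otimes \bar F$ as $\tau(\lambda)$, so they are equal.
\end{proof}

Let $\gamma \in G$ be bounded.  Then $\Fu[\bG]$ is a locally finite
$\Rs[T]$-module, with $T$ acting as $\rho_\gamma$, and its grading does
not involve a model.  So the generic fibre of $\iota_\gamma$ is the
same for all models in which $\gamma$ is a locally finite $R$-point.
We denote this homomorphism $D(\Lambda(\gamma))_F \to \bG$ again by
$\iota_\gamma$.  In particular, $\cD_\gamma(R)$ is a well defined
subgroup of $G$.

\begin{lm}
\label{lem:all-models}
Suppose that $\gamma \in G$ is bounded, and that $\cG$ is any model
with $\gamma \in \cG(R)$.  Then $\iota_\gamma$ extends to a
homomorphism $D(\Lambda(\gamma)) \to \cG$ that sends the inclusion
$\Lambda(\gamma) \to \fb^\times$ to $\gss$.
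\end{lm}

\begin{proof}
Torsion-free $R$-modules are flat, so the image of $R[\cG]$ in $F[\bG]$
defines a flat closed subgroup of $\cG$.  It has the same generic fibre
and the same $R$-points, so we may assume that $\cG$ is flat.  Then $A$
is an $\Rs[T]$-submodule of $\Fu[\bG]$.  Thus it is locally finite, and
$A_\lambda = 0$ for $\lambda \notin \Lambda(\gamma)$.  Now apply
Proposition \ref{prop:iota}.
\end{proof}

\subsection{Stabilisers}
\label{subsec:stab}

In this subsection, $\ord$ is real-valued, with absolute value
$|\cdot|$.  A subgroup of $G$ is \emph{bounded} if every element of
$F[\bG]$ is bounded on it.  The elements of a bounded subgroup are
bounded.  Conversely, by Lemma \ref{lem:compare}, a bounded element
generates a bounded subgroup.

We will show that $\cD_\gamma(R)$ fixes every point of a building that
$\gamma$ fixes, without assuming that stabilisers come from models.
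The hull in the next proof is an elementary form of the holomorphic
envelopes used in \cite{RTW}.

\begin{lm}
\label{lem:hull}
Suppose that
\begin{itemize}
\item $K'$ is the intersection of a non-empty family of maximal bounded
subgroups of $G$,
\item $K$ is a subgroup of $G$ containing $K'$ with finite index, and
\item $\gamma \in K$.
\end{itemize}
Then $\cD_\gamma(R) \subseteq K$.
\end{lm}

\begin{proof}
For a bounded subgroup $J$ of $G$, put
\[
\hat J = \{g \in G : |f(g)| \le \textstyle\sup_J |f|
\text{ for all } f \in F[\bG]\}.
\]
This set contains $J$ and is stable under inversion.  For
$g, h \in \hat J$ we have
\[
|f(gh)| \le \sup_{j \in J} |f(gj)| \le \sup_{j, j' \in J} |f(j'j)|.
\]
So $\hat J$ is a bounded subgroup, and $\hat J = J$ if $J$ is maximal.

Say that $g \in G$ is \emph{polynomial in} $\delta \in G$ if
$\rho_g f \in \Rs[\rho_\delta]f$ for all $f \in F[\bG]$.  Evaluation at
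$1$ then gives $|f(g)| \le \sup_n |f(\delta^n)|$.  Therefore, if
$\delta \in K'$, then $K'$ contains every element that is polynomial in
$\delta$.  There are two cases of interest.
\begin{itemize}
\item Each $d \in \cD_\delta(R)$ is polynomial in $\delta$.  This
follows from Lemma \ref{lem:grading}(1), since
$\rho_d f = \sum d(\lambda)f_\lambda$.
\item A topologically unipotent element $u$ is polynomial in $u^n$ if
$n$ is prime to $p$.  Indeed, if $P$ has type $1$, then $T^n$ generates
the algebra $\Rs[T]/(P)$, by Nakayama's lemma.
\end{itemize}

If $p > 0$, then Remark \ref{rem:powers} allows us to replace $\gamma$
by $\gamma^{p^a}$ for any $a$.  So we may assume that
$\Lambda(\gamma) \subseteq \fs^\times$, and that $\gamma^n \in K'$ for
some $n$ prime to $p$.  Apply Theorem \ref{thm:ring} in a model of
finite type to obtain a topological Jordan decomposition $\gamma = su$.
Then $\gamma^n = s^nu^n$ is also one, so
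$s^n \in \cD_{\gamma^n}(R) \subseteq K'$.  It follows in turn that
$u^n \in K'$, that $u \in K'$, and that $s \in K$.

The $n$-torsion subgroup of $\Lambda(\gamma)$ is cyclic, and the
lifting that corresponds to $s$ is injective on it.  So every
homomorphism from it to $\Rs^\times$ is a power of that lifting.  By
Remark \ref{rem:powers}, $\cD_\gamma(R)$ is generated by $s$ and
$\cD_{\gamma^n}(R)$, hence lies in $K$.
\end{proof}

Let $\bH$ be a connected, adjoint semisimple $F$-group.  We say that
$\bH$ \emph{has a building} if its root datum has a valuation
compatible with $\ord$, and the subgroups of $\bH(F)$ with bounded
orbits in the associated building $\BB(\bH, F)$ of
\cite[\S 7.4]{BT1} are exactly the bounded ones.  This holds for
quasisplit groups \cite[\S 4.2]{BT2}.  By work of Rousseau \cite{Rou}
and Struyve, it holds for \emph{every} $\bH$ when $\ord$ is discrete,
whatever the residue field (see \cite[\S 1]{Zid}).  The building is
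canonical, so the $F$-points of the affine algebraic group $\Aut(\bH)$
act on it by isometries.  They contain $\bH(F)$ with finite index, so
their bounded subgroups have the same description.

\begin{pn}
\label{prop:building}
Suppose that $\bH$ has a building, and that $\gamma \in \Aut(\bH)(F)$
fixes $x \in \BB(\bH, F)$.  Then $\cD_\gamma(R)$ fixes $x$.
\end{pn}

\begin{proof}
We check that the stabiliser $K$ of $x$ in $\Aut(\bH)(F)$ satisfies the
hypothesis of Lemma \ref{lem:hull}.  This is essentially contained in
\cite[\S\S 3.3 and 8.2]{BT1}, but we give the argument.

Suppose first that $\ord$ is not discrete, or that it is discrete and
$x$ is a vertex.  There is $c > 0$ with the following property.  For
any $y \ne x$, and any apartment containing $x$ and $y$, there is a
non-trivial element $g$ of a root group such that the half-apartment
fixed by $g$ contains $x$ and is at distance at least $c\,d(x, y)$ from
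$y$.  In the first case, this holds because the walls in each root
direction are dense.  In the second, it holds because the walls through
$x$ meet only in $x$.

We can write $g = g'mg''$, where $m$ acts on the apartment as the
reflection in the boundary of that half-apartment, and $g'$ and $g''$
fix the opposite half-apartment \cite[\S 6.2]{BT1}.  So $g \in K$, and
\[
d(gy, y) = d(my, y) \ge 2c\,d(x, y).
\]
If $K$ fixes a point $z$ of the completion of $\BB(\bH, F)$, then also
$d(gy, y) \le 2d(y, z)$.  Thus $c\,d(x, y) \le d(y, z)$ for all $y$, and
letting $y$ tend to $z$ shows that $z = x$.  A bounded subgroup
containing $K$ fixes a point of the completion \cite[\S 3.2]{BT1},
hence fixes $x$.  So $K$ is a maximal bounded subgroup.

If $\ord$ is discrete and $x$ is arbitrary, then $K$ permutes the
finitely many vertices of the facet of $x$.  An element fixing all of
them fixes $x$, so the intersection of their stabilisers is a subgroup
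of $K$ of finite index.
\end{proof}

\subsection{Existence of topological Jordan decompositions}

We return to a valuation of any rank, and assemble the preceding
results.

\begin{thm}
\label{thm:main}
Let $F$ be a Henselian valued field, $\bG$ an affine $F$-group scheme
of finite type, and $\gamma \in G$.
\begin{enumerate}
\item The element $\gamma$ has a topological Jordan decomposition if
and only if it is bounded and $\Lambda(\gamma) \subseteq \fs^\times$.
Its decompositions $\gamma = su$ then correspond bijectively to the
liftings $\tau$ of $\Lambda(\gamma)$, by $s = \iota_\gamma(\tau)$.
\item Let $\gamma = su$ be such a decomposition, and $\cG$ any model of
$\bG$ with $\gamma \in \cG(R)$.  Then $s, u \in \cG(R)$, and $\bar s$
and $\bar u$ are the semisimple and unipotent parts of $\bar\gamma$.
\item Let $\gamma = su$ be such a decomposition.  Suppose that $\ord$
is real-valued, and that $\bG$ acts by automorphisms on an adjoint
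semisimple group $\bH$ that has a building.  Then the fixed points of
$\gamma$ in $\BB(\bH, F)$ are the common fixed points of $s$ and $u$.
\item The ways of choosing decompositions, for all $\bG$ and all
$\gamma$ that have one, compatibly with all $F$-homomorphisms,
correspond bijectively to the liftings of $\fs^\times$.  Such a choice
exists if $F$ is complete and discretely valued, or if
$\fs^\times \otimes \Z_{(p)}$ is a free $\Z_{(p)}$-module.
\end{enumerate}
\end{thm}

\begin{proof}
If $\gamma = su$ is a topological Jordan decomposition, then, by Lemma
\ref{lem:compare}, it is one in $\cG(R)$ for some model $\cG$ of finite
type.  So $\gamma$ is bounded and, by Theorem \ref{thm:ring},
$\Lambda(\gamma) \subseteq \fs^\times$ and $s = \iota_\gamma(\tau)$ for
a unique lifting $\tau$.  For the converse, apply Theorem
\ref{thm:ring} in any model of finite type that contains $\gamma$.
This proves (1).  Now (2) follows from Lemma \ref{lem:all-models}.

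For (3), we may replace $\gamma$, $s$, and $u$ by their images in
$\Aut(\bH)$.  By (1), $s \in \cD_\gamma(R)$.  By Proposition
\ref{prop:building}, a point fixed by $\gamma$ is fixed by $s$, hence
also by $u$.  The converse is clear.

Given a lifting $\tau$ of $\fs^\times$, the element
$s = \iota_\gamma(\tau)$ gives the unique decomposition of $\gamma$
with $X(s) \subseteq \tau(\fs^\times)$.  This condition is preserved by
all $F$-homomorphisms.  Conversely, by (2) and Lemma \ref{lem:compare},
a functorial choice over $F$ restricts to a Jordan rule over $R$, and
is determined by that rule.  So (4) follows from Proposition
\ref{prop:rules} and Theorems \ref{thm:complete} and
\ref{thm:residue-fields}.
\end{proof}

\begin{rk}
If $\bG$ is smooth and $\bG^\circ$ is reductive, then we may take
$\bH = \bG^\circ/Z(\bG^\circ)$ in (3), so that $\BB(\bH, F)$ is the
reduced building of $\bG^\circ$.  If $\bG$ is also connected, then
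bounded elements act trivially on the Euclidean factor of the enlarged
building $\BB(\bG, F)$, so (3) holds for that building too.
\end{rk}

Suppose that $\ord$ is discrete, that $\bG$ is connected and reductive,
and that Bruhat--Tits theory is available for $\bG$ over $\Fu$ in the
sense of \cite{Pra}.  The last condition holds if $\bG$ is
$\Fu$-quasisplit, and so whenever $\ff$ is perfect.  Each
$x \in \BB(\bG, F)$ then determines a smooth model $\cG_x$ with
$\cG_x(\Rs) = \stab_{\bG(\Fu)}(x)$.  Let $\mathsf G_x$ be the quotient
of its special fibre by the largest smooth, connected, unipotent,
normal $\ff$-subgroup.

\begin{cor}
\label{cor:parahoric}
In this situation, $\gamma \in \stab_G(x)$ has a topological Jordan
decomposition if and only if its image in $\mathsf G_x(\ff)$ has a
Jordan decomposition there.  Every topological Jordan decomposition of
$\gamma$ lies in $\stab_G(x)$ and projects to that Jordan
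decomposition.
\end{cor}

\begin{proof}
By Theorem \ref{thm:main}(2), only the `if' direction remains.  The
kernel of $(\cD_\gamma)_\ff \to \mathsf G_x$ is both unipotent and of
multiplicative type, so this map is a closed immersion.  It sends
$\gss$ to the semisimple part of the image of $\gamma$.  If the latter
is $\ff$-rational, then so is $\gss$, and Theorem \ref{thm:ring}
applies.
\end{proof}

\begin{rk}
\label{rem:spice}
Let $F$ and $\bG$ be as in \cite{Spi}, so that $\ff$ is perfect.  The
group $\mathcal F(F)$ of \S 2.3 of \emph{loc.\ cit.}\ is the image of a
lifting $\tau$ of $\fb^\times$.  The absolutely $F$-semisimple elements
defined there are thus the absolutely semisimple elements with
eigenvalues in $\tau(\fb^\times)$.

The two notions of topological unipotence also agree.  An element of
$\bG(E)_x^+$, for $E/F$ finite, has unipotent reduction in the model
attached to $x$, so Lemma \ref{lem:compare} applies to it over $E$.
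Conversely, suppose that $X(u) \subseteq 1 + \bar\mm$.  Over some
finite extension $E$ we have $u = tv$, with $t$ in a split maximal
torus $\mathbf T$ and $v$ in the unipotent radical of a Borel subgroup
containing $\mathbf T$.  Then $t \in \mathbf T(E)_{0+}$.  So
$u \in \bG(E)_x^+$ for $x$ far enough out in a suitable Weyl chamber of
the apartment of $\mathbf T$.

Therefore Corollary \ref{cor:parahoric}, applied to
$s = \iota_\gamma(\tau)$, gives \cite[Theorem 2.38]{Spi}.  (The extra
condition on tori in Spice's definition holds because the image of
$\iota_\gamma$ over $\bar F$ lies in the Zariski closure of the group
generated by the semisimple part of $\gamma$.)  Theorem \ref{thm:main}
shows in addition that his decomposition is preserved by every
homomorphism.
\end{rk}

\begin{rk}
The separability condition in Theorem \ref{thm:main} is a real
restriction for every imperfect $\ff$.  If $a \in R^\times$ and
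$\bar a \notin \ff^p$, then the companion matrix of $T^p - a$ lies in
$\GL_p(R)$ and has no topological Jordan decomposition.  However, for
any bounded $\gamma$, the group $\cD_\gamma$ is defined over $R$, and
$\gamma^{p^n}$ has a topological Jordan decomposition for all large
$n$.
\end{rk}

In \cite{Spi}, a fixed-point theorem (Proposition 2.33 of
\emph{loc.\ cit.})\ is an input to the main result.  Here we obtain a
version that allows imperfect residue fields and outer automorphisms as
a consequence.

\begin{cor}
\label{cor:fixed}
Suppose that
\begin{itemize}
\item $\ord$ is discrete and $\ff$ is separably closed,
\item $\bH$ is an adjoint semisimple $F$-group for which Bruhat--Tits
theory is available, and
\item $s \in \Aut(\bH)(F)$ is absolutely semisimple.
\end{itemize}
Then $\BB(\bH, F)^s$ is the enlarged building of
$\mathbf C = (\bH^s)^\circ$.
\end{cor}

\begin{proof}
By the main theorem of \cite{Pra}, if $\Theta$ is a finite group of
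automorphisms of $\bH$ of order prime to $p$, then
$\BB(\bH, F)^\Theta$ is the enlarged building of $(\bH^\Theta)^\circ$.
Both the powers of $s$ and the prime-to-$p$ torsion of $\cD_s(R)$ are
Zariski dense in $(\cD_s)_F$.  Since $\bH$ is Noetherian, there is such
a finite group $\Theta \subseteq \cD_s(R)$ with $\bH^\Theta = \bH^s$.
By Proposition \ref{prop:building}, $\BB(\bH, F)^s$ is contained in
$\BB(\bH, F)^\Theta = \BB(\mathbf C, F)$.  It is convex and
$\mathbf C(F)$-stable, and it is non-empty because $s$ is bounded.  An
apartment of $\BB(\mathbf C, F)$ is the convex hull of any orbit in it
of the corresponding split torus.  So $\BB(\bH, F)^s$ contains one
apartment of $\BB(\mathbf C, F)$, hence all of them.
\end{proof}

\subsection{Decompositions modulo a normal subgroup}

Let $\bN$ be a closed normal subgroup of $\bG$.  Following \cite{Spi},
call $\gamma \in G$ \emph{bounded modulo $\bN$} if its image in
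$\bG/\bN$ is bounded.  Call $\gamma = su = us$, with $s, u \in G$, a
\emph{topological Jordan decomposition modulo $\bN$} if its image in
$\bG/\bN$ is a topological Jordan decomposition.  The difficulty is
that $G \to (\bG/\bN)(F)$ need not be surjective.

\begin{pn}
\label{prop:mod-N}
Suppose that $\gamma \in G$, and that the image of
$X(\gamma) \cap \bar R^\times$ in $\fb$ lies in $\fs$.  Then there is a
single factorisation $\gamma = su = us$ in $G$ that is a topological
Jordan decomposition modulo every $\bN$ modulo which $\gamma$ is
bounded.  In particular, if $\ff$ is perfect, then an element of $G$
has a topological Jordan decomposition modulo $\bN$ if and only if it
is bounded modulo $\bN$.
\end{pn}

\begin{proof}
Let $\bZ$ be the Zariski closure of the group generated by $\gamma$.
It is smooth and commutative.  Its largest subgroup $\bZ_m$ of
multiplicative type is defined over $F$, and $\bZ_{\bar F}$ is the
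product of $(\bZ_m)_{\bar F}$ and a unipotent group
\cite[IV, \S 3, 1.1]{DG}.  Evaluation at $\gamma$ identifies the
character group of $\bZ_{\bar F}$, hence that of $\bZ_m$, with
$X(\gamma)$, compatibly with the Galois actions.

Since $F$ is Henselian, $\ord$ maps $X(\gamma)$ equivariantly onto a
free Abelian group of finite rank with trivial Galois action.  This
surjection is dual to the inclusion of an $F$-split torus $\bS$ in
$\bZ_m$.  The image of $\gamma$ in $\bZ/\bS$ has eigenvalues
$X(\gamma) \cap \bar R^\times$, so it has a topological Jordan
decomposition $s'u'$, by Theorem \ref{thm:main}.  By Hilbert's Theorem
90, $s'$ lifts to an element $s \in \bZ(F)$.  Put $u = s^{-1}\gamma$.

Suppose that $\gamma$ is bounded modulo $\bN$.  The weights of
$\bZ_{\bar F}$ in a faithful representation of $\bG/\bN$ then take unit
values at $\gamma$, so are trivial on $\bS$.  Thus $\bZ \to \bG/\bN$
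factors through $\bZ/\bS$, and the image of $su$ in $\bG/\bN$ is that
of $s'u'$.  It is therefore a topological Jordan decomposition.  The
`only if' part of the last statement follows from Theorem
\ref{thm:main}(1).
\end{proof}

If a lifting of $\fs^\times$ is given, then we may use it to choose
$s'$.  Thus the equivalence of (2) and (3) in
\cite[Proposition 2.41]{Spi} holds for all of the fields considered in
that paper.

\end{document}
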